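\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\stt}{\mathrm{s}\tau\text{-}\mathrm{tilt}\,}
\newcommand{\tG}{\tilde G}
\newcommand{\tM}{\tilde M}
\newcommand{\tB}{\tilde B}
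\newcommand{\tL}{\tilde\Lambda}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\St}{\mathrm{St}}

\title{Characters of induced support $\tau$-tilting modules\\
and $\tau$-tilting finite group algebras
\footnote{\emph{Mathematics Subject Classification} (2020). 20C20, 16G10, 20C33.}
\footnote{\emph{Keywords.} Support $\tau$-tilting modules, induction functors, Brauer characters, hyperfocal subgroups, unitary groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ be normal in a finite group $\tG$. Our first result is that Brauer characters detect which support $\tau$-tilting $k\tG$-modules are induced from invariant support $\tau$-tilting $kG$-modules. Our second result is that all support $\tau$-tilting modules over a block of $k\tG$ are induced exactly when its simple modules are as numerous as the orbits of simple $kG$-modules below them. This holds for all strongly group graded algebras. It extends a theorem of Koshio and Kozakai and removes the finiteness hypothesis from a theorem of Kimura, Koshio, Kozakai, Minamoto and Mizuno. Finally, we prove that the group algebra of the unitary group $\mathrm{GU}_3(q)$ is $\tau$-tilting finite if $p\geq5$ divides $q+1$, or if $p=2$ and $4$ divides $q+1$. This disproves the conjecture of Hiramae and Kozakai on hyperfocal subgroups for every $p\neq3$, and shows that derived equivalences of blocks do not preserve $\tau$-tilting finiteness.
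\end{abstract}

\section{Introduction}

The support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR} parametrize the two-term tilting complexes over a block of a finite group. Their behavior under induction and restriction is therefore relevant to the construction of derived equivalences.

Let $G$ be normal in a finite group $\tG$. Koshio and Kozakai \cite[Theorem 1.3]{KK} proved that induction embeds the poset of $\tG$-invariant support $\tau$-tilting $kG$-modules into $\stt k\tG$. The image consists of the relatively $G$-projective $\tM$ with $\Ind_G^{\tG}\Res_G^{\tG}\tM\in\add\tM$. Equivalently, it consists of those $\tM$ for which $\add\tM$ is closed under tensoring with all simple $k(\tG/G)$-modules. In particular, the embedding is onto when $\tG/G$ is a $p$-group.

The strongest later result known to us is due to Kimura, Koshio, Kozakai, Minamoto and Mizuno \cite{KKKMM}. Unifying \cite{ZH,BMM,KK}, they extend this description to skew group algebras, strongly graded algebras and silting complexes. They note that the tensor condition is hard to verify. They prove it for all support $\tau$-tilting modules under two hypotheses: the stabilizers of the vertices of the quiver have local group algebras, and there are only finitely many invariant support $\tau$-tilting modules \cite[Theorems 1.2 and 3.11]{KKKMM}. A related result for Galois coverings with free Galois group is in \cite{PPW}. This leaves the following question.

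\begin{question}
Can induced support $\tau$-tilting modules be recognized from numerical data? Exactly when are all support $\tau$-tilting modules induced?
\end{question}

We answer both parts. Write $\varphi_Y$ for the Brauer character of a module $Y$. The \emph{$g$-characters} of a support $\tau$-tilting pair $(\tM,\tilde P)$ are the functions $\varphi_Y-\varphi_{\tau Y}$ and $-\varphi_Q$, where $Y$ and $Q$ run over the isomorphism classes of indecomposable summands of $\tM$ and $\tilde P$, respectively.

\begin{theorem}[See Theorem \ref{group}]\label{intro1}
Let $H$ be any subgroup of $\tG$ and $G=\bigcap_{x\in\tG}xHx^{-1}$. Let $(\tM,\tilde P)$ be a support $\tau$-tilting pair for $k\tG$ with two-term tilting complex $T$. The following are equivalent:
\begin{enumerate}
\item $\tM=_{\add}\Ind_G^{\tG}M$ for a $\tG$-invariant support $\tau$-tilting $kG$-module $M$.
\item Some linear combination of the $g$-characters, with all coefficients positive integers, vanishes on the $p$-regular elements outside $G$.
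\item $V\otimes_k\tM\in\Fac\tM$ for at least one $k\tG$-module $V$ with kernel $G$.
\item $\Ind_H^{\tG}\Res_H^{\tG}\tM\in\Fac\tM$.
\item $\Res_H^{\tG}T$ is a tilting complex.
\end{enumerate}
\end{theorem}

The essential new condition is (2). For $H=G$, condition (4) also shows that relative projectivity can be deleted from \cite[Theorems 1.2 and 1.3]{KK}. The numerical criterion works for strongly graded algebras, where it gives our second result.

\begin{theorem}[See Theorem \ref{onto} and Corollary \ref{block}]\label{intro2}
Let $\tL$ be an algebra strongly graded by a finite group $X$, with identity component $\Lambda$. Induction is a poset isomorphism $(\stt\Lambda)^X\to\stt\tL$ if and only if the number of simple $\tL$-modules equals the number of $X$-orbits of simple $\Lambda$-modules.

Likewise, let $\tB$ be a block of $k\tG$ covering a block $B$ of $kG$ with inertial group $I$. Then $\tB\Ind_G^{\tG}$ is a poset isomorphism $(\stt B)^I\to\stt\tB$ if and only if the number of simple $\tB$-modules equals the number of $I$-orbits of simple $B$-modules.
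\end{theorem}

An important application of \cite{KK} concerns $\tau$-tilting finiteness. A \emph{hyperfocal subgroup} of a finite group $H$ is a Sylow $p$-subgroup of $O^p(H)$. Hiramae and Kozakai \cite[Proposition 1.1]{HK} deduced from \cite{KK,EJR} that $kH$ is $\tau$-tilting finite if this subgroup is cyclic, dihedral, semidihedral or generalized quaternion. They conjectured the converse, which has been verified for several families of semidirect products \cite{HK,Hir}. We disprove it by studying the principal block of $\mathrm{SU}_3(q)$ and then applying Theorem \ref{intro2}.

\begin{theorem}[See Theorem \ref{GU} and Corollary \ref{counter}]
Let $q$ be a prime power. Suppose that $p\geq5$ and $p\mid q+1$, or that $p=2$ and $4\mid q+1$. Then $k\mathrm{GU}_3(q)$ is $\tau$-tilting finite. Consequently, for each $p\neq3$ the conjecture of Hiramae and Kozakai fails for infinitely many simple groups. Examples are $\mathrm{PSU}_3(3)$ for $p=2$ and $\mathrm{PSU}_3(4)$ for $p=5$.
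\end{theorem}

We do not decide the conjecture for $p=3$.

Miyamoto and Wang \cite{MW} asked whether $\tau$-tilting finiteness of symmetric algebras is a derived invariant. For arbitrary symmetric algebras this problem is treated by Aihara \cite{Ai}, and we claim no priority in that generality. Our examples settle it for blocks.

\begin{theorem}[See Corollary \ref{derived}]
For every $p\geq5$ there are two derived equivalent principal blocks of which exactly one is $\tau$-tilting finite.
\end{theorem}

We use the following conventions. The field $k$ is algebraically closed, and has characteristic $p>0$ whenever group algebras are considered. Algebras and their left modules are finite dimensional over $k$, and simple modules are counted up to isomorphism. The categories $\add M$ and $\Fac M$ consist of the summands and the quotients, respectively, of the modules $M^{\oplus r}$. The notation $M=_{\add}N$ means $\add M=\add N$. The poset $\stt\Lambda$ consists of the support $\tau$-tilting modules up to $=_{\add}$, with $M\geq N$ if $N\in\Fac M$. The algebra $\Lambda$ is \emph{$\tau$-tilting finite} if this poset is finite. Morphisms of complexes are taken in the homotopy category.

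\section{Preliminaries}

This section collects known facts on two-term complexes and graded algebras.

A \emph{two-term complex} is a complex $T=(T^{-1}\to T^0)$ of projective modules. It is \emph{presilting} if $\Hom(T,T[1])=0$. It is \emph{silting} if, in addition, it generates the bounded homotopy category of projectives as a thick subcategory. For a module $Y$, let $E_T(Y)$ be the cokernel of $\Hom(T^0,Y)\to\Hom(T^{-1},Y)$. Put $\cD(T)=\{Y\mid E_T(Y)=0\}$ and
\begin{equation}\label{theta}
\theta_T(Y)=\dim\Hom(T^0,Y)-\dim\Hom(T^{-1},Y)=\dim\Hom(H^0T,Y)-\dim E_T(Y).
\end{equation}
The function $\theta_T$ is additive on short exact sequences. It carries the same information as the $g$-vector $[T^0]-[T^{-1}]$. For any two-term complex $U$ we have $\Hom(T,U[1])\cong E_T(H^0U)$, and so
\begin{equation}\label{homD}
\Hom(T,U[1])=0\iff H^0U\in\cD(T).
\end{equation}
The complex of a $\tau$-rigid pair $(M,P)$ is the direct sum of $P[1]$ and a minimal projective presentation of $M$.

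\begin{proposition}[{See \cite[Sections 2, 3 and 5]{AIR} and \cite[Section 2]{AI}}]\label{AIR}
Over any algebra, the following hold:
\begin{enumerate}
\item Up to isomorphism, the two-term presilting (resp.\ silting) complexes are the complexes of the $\tau$-rigid (resp.\ support $\tau$-tilting) pairs. Up to $=_{\add}$, the functor $H^0$ is a bijection from two-term silting complexes to support $\tau$-tilting modules.
\item If $T$ is two-term silting, then $\cD(T)=\Fac H^0T$.
\item If $T$ is silting and $T\oplus U$ is presilting, then $U\in\add T$.
\item Two-term presilting complexes with the same $g$-vector are isomorphic.
\item Over a symmetric algebra, silting complexes are tilting.
\end{enumerate}
\end{proposition}

The next lemma is due to Yurikusa \cite{Yu} and to Br\"ustle, Smith and Treffinger \cite{BST}.

\begin{lemma}\label{numerical}
Let $T$ be two-term presilting. Then $Y\in\cD(T)$ if and only if $\theta_T\geq0$ on all quotients of $Y$.
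\end{lemma}
\begin{proof}
Since $E_T$ is right exact, $\cD(T)$ is closed under quotients and extensions. Thus \eqref{theta} gives the ``only if'' part. Conversely, let $Y_0$ be the largest submodule of $Y$ lying in $\cD(T)$. No nonzero submodule of $Y/Y_0$ lies in $\cD(T)$, while $H^0T\in\cD(T)$. Hence $\Hom(H^0T,Y/Y_0)=0$, and $0\leq\theta_T(Y/Y_0)=-\dim E_T(Y/Y_0)$. It follows that $Y/Y_0\in\cD(T)$, so $Y=Y_0$.
\end{proof}

Let $X$ be a finite group and $\tL=\bigoplus_{x\in X}\tL_x$ a strongly graded algebra, so that $\tL_x\tL_y=\tL_{xy}$. Put $\Lambda=\tL_1$. The functors $M\mapsto{}^xM=\tL_x\otimes_\Lambda M$ are autoequivalences of the category of $\Lambda$-modules. A module or complex $M$ is \emph{invariant} if ${}^xM=_{\add}M$ for all $x$. The invariant elements of $\stt\Lambda$ form the subposet $(\stt\Lambda)^X$.

We recall three standard facts; see \cite{Da,BMM}. Induction $\tL\otimes_\Lambda-$ is both left and right adjoint to restriction. For a $\tL$-module $Y$, multiplication ${}^xY\to Y$ is an isomorphism of $\Lambda$-modules, and it maps ${}^xL$ onto $\tL_xL$ for each $\Lambda$-submodule $L$. Lastly, a simple $\tL$-module restricts to a semisimple module whose constituents form one $X$-orbit. We say that it \emph{lies over} this orbit.

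To include blocks, we fix a direct factor $\Gamma$ of the algebra $\tL$ such that some simple $\Gamma$-module lies over each orbit. The choice $\Gamma=\tL$ is always allowed. We write $F=\Gamma\otimes_\Lambda-$, and $R$ for restriction from $\Gamma$ to $\Lambda$.

\begin{lemma}\label{FR}
The following hold for modules and for complexes:
\begin{enumerate}
\item $F$ and $R$ are exact, preserve projectives, and are adjoint on both sides.
\item $RY$ is invariant. If $M$ is invariant, then $RFM\in\add M$.
\item If $U$ is an invariant two-term presilting (resp.\ silting) complex, then $FU$ is presilting (resp.\ silting).
\item If $T$ is two-term silting and $RT$ is presilting, then $RT$ is silting.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertions (1) and (2) follow from the facts above, because the functor $RF$ is a summand of $\bigoplus_x{}^x(-)$. For (3), we have $\Hom(FU,FU[1])\cong\Hom(U,RFU[1])=0$. If $U$ is silting, the thick subcategory generated by $FU$ contains $F\Lambda=\Gamma$. For (4), the thick subcategory generated by $RT$ contains $R\Gamma$. By our hypothesis on $\Gamma$, this projective module maps onto every simple $\Lambda$-module, so it is a generator.
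\end{proof}

\section{Main Theorems}

We keep the notation $\Lambda,\Gamma,F,R$. An additive function $\theta$ on $\Gamma$-modules is called \emph{balanced} if $\theta=\eta\circ R$ for a real-valued additive function $\eta$ on $\Lambda$-modules satisfying $\eta({}^xM)=\eta(M)$ for all $x$ and $M$. Additive functions can be prescribed freely on simple modules. Hence $\theta$ is balanced if and only if, for simple $\Gamma$-modules $S$,
\begin{equation}\label{balanced}
\theta(S)/\operatorname{length}(RS)\ \text{ depends only on the orbit over which $S$ lies.}
\end{equation}

The following lemma is the key step. Its proof borrows a familiar idea from Harder--Narasimhan theory: the maximal destabilizing subobject is unique, and hence invariant.

\begin{lemma}\label{key}
Let $T$ be a two-term presilting complex over $\Gamma$. If $\theta_T$ is balanced, then $RT$ is presilting.
\end{lemma}
\begin{proof}
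Write $\theta_T=\eta\circ R$ and $Y=H^0T$. Let $\mu$ be the maximum of $\eta$ on the $\Lambda$-submodules of $RY$. If $L$ and $L'$ attain it, then
\[
\eta(L+L')=2\mu-\eta(L\cap L')\geq\mu .
\]
So there is a largest submodule $L_0$ with $\eta(L_0)=\mu$. Since $\tL_xL_0\cong{}^xL_0$ also attains $\mu$, we have $\tL_xL_0\subset L_0$ for all $x$. Thus $L_0$ is a $\Gamma$-submodule of $Y$. As $Y\in\cD(T)$, Lemma \ref{numerical} gives $\eta(RY)-\mu=\theta_T(Y/L_0)\geq0$. Therefore $\eta\geq0$ on all quotients of $RY$.

The class of $\Lambda$-modules with this last property is closed under quotients and extensions. It therefore contains $\add RY$, and in particular $RFRY$. Hence $\theta_T\geq0$ on all quotients of $FRY$, and $FRY\in\cD(T)$ by Lemma \ref{numerical}. Now \eqref{homD} gives $\Hom(RT,RT[1])\cong\Hom(T,FRT[1])=0$.
\end{proof}

\begin{theorem}\label{general}
Let $\tM$ be a support $\tau$-tilting $\Gamma$-module with two-term silting complex $T$. The following are equivalent:
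\begin{enumerate}
\item $\tM=_{\add}FM$ for some $M\in(\stt\Lambda)^X$.
\item $\theta_{T'}$ is balanced for some two-term complex $T'=_{\add}T$.
\item $RT$ is presilting.
\item $FR\tM\in\Fac\tM$.
\end{enumerate}
Moreover, $F$ is a poset isomorphism from $(\stt\Lambda)^X$ onto the subposet of these modules, with inverse $R$.
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2). The silting complex $U$ of $M$ is invariant by Proposition \ref{AIR} (1). Replacing $U$ by $\bigoplus_x{}^xU$, we may assume that $\theta_U$ is $X$-invariant. The complex $T'=FU$ is silting and $H^0T'=_{\add}\tM$, so $T'=_{\add}T$. By adjunction, $\theta_{T'}=\theta_U\circ R$.

\noindent(2) $\Rightarrow$ (3). Apply Lemma \ref{key} to $T'$.

\noindent(3) $\Leftrightarrow$ (4). Adjunction gives
\begin{equation}\label{adj}
\Hom(T,FRT[1])\cong\Hom(RT,RT[1])\cong\Hom(FRT,T[1]).
\end{equation}
By \eqref{homD}, the first space vanishes if and only if $FR\tM$ lies in $\cD(T)=\Fac\tM$.

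\noindent(3) $\Rightarrow$ (1). By Lemma \ref{FR}, the complex $RT$ is invariant and silting, and $FRT$ is silting. By \eqref{adj}, $T\oplus FRT$ is presilting. So $T=_{\add}FRT$ by Proposition \ref{AIR} (3), and we can take $M=R\tM$.

Finally, let $U$ be invariant and two-term silting. Then $RFU$ lies in $\add U$ and is silting by Lemma \ref{FR}, so $RFU=_{\add}U$. Thus $F$ and $R$ give mutually inverse maps. Both preserve the order, since they are exact.
\end{proof}

We can now decide when induction is surjective.

\begin{theorem}\label{onto}
The map $F\colon(\stt\Lambda)^X\to\stt\Gamma$ is a poset isomorphism if and only if the number of simple $\Gamma$-modules equals the number of $X$-orbits of simple $\Lambda$-modules.
\end{theorem}
\begin{proof}
If the numbers agree, exactly one simple $\Gamma$-module lies over each orbit. Then every additive function is balanced by \eqref{balanced}, and Theorem \ref{general} (2) always holds.

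Otherwise, two nonisomorphic simple modules $S$ and $S'$ lie over the same orbit. Let $\tM$ be the largest quotient of $\Gamma$ whose composition factors are all isomorphic to $S$. It has the form $\Gamma/\Gamma e\Gamma$ for an idempotent $e$, so it is support $\tau$-tilting. Since $\Hom(FRS,S')\cong\Hom(RS,RS')\neq0$, there are surjections $FR\tM\to FRS\to S'$. Hence Theorem \ref{general} (4) fails for $\tM$.
\end{proof}

\begin{remark}
In \cite[Theorem 1.2]{KKKMM}, the group $X$ acts on the quiver of $\Lambda$, and $\Gamma=\Lambda*X$. The simple modules over the orbit of a vertex correspond to the simple modules of its stabilizer. Thus the condition of Theorem \ref{onto} says that all stabilizers have local group algebras. This hypothesis of \cite{KKKMM} is therefore necessary and sufficient, with no finiteness assumption. We make no such claim for silting complexes with more than two terms.
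\end{remark}

In the rest of this section, $G$ is a normal subgroup of a finite group $\tG$.

\begin{corollary}\label{block}
Let $\tB$ be a block of $k\tG$ covering a block $B$ of $kG$ with inertial group $I$. Then $\tB\Ind_G^{\tG}\colon(\stt B)^I\to\stt\tB$ is a poset isomorphism if and only if the number of simple $\tB$-modules equals the number of $I$-orbits of simple $B$-modules.
\end{corollary}
\begin{proof}
Let $\Lambda$ be the product of the $\tG$-conjugates of $B$. Put $\tL=k\tG1_\Lambda$, $X=\tG/G$ and $\Gamma=\tB$. The hypothesis on $\Gamma$ holds because $\tB\Ind_G^{\tG}L\neq0$ for every simple $B$-module $L$ \cite[Section 4]{KK}. The map $M\mapsto\bigoplus_{x\in\tG/I}{}^xM$ identifies $(\stt B)^I$ with $(\stt\Lambda)^X$ and does not change $\add FM$. Similarly, $I$-orbits of simple $B$-modules correspond to $X$-orbits of simple $\Lambda$-modules. Now apply Theorem \ref{onto}.
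\end{proof}

For a two-term complex $T$ over $k\tG$, put $g_T=\varphi_{T^0}-\varphi_{T^{-1}}$. Since $\tau\cong\Omega^2$, the complex of a pair $(\tM,\tilde P)$ has $g_T=\varphi_{\tM}-\varphi_{\tau\tM}-\varphi_{\tilde P}$. We take $\Lambda=kG$ and $\Gamma=\tL=k\tG$.

\begin{lemma}\label{char}
If $g_T$ vanishes outside $G$, then $\theta_T$ is balanced.
\end{lemma}
\begin{proof}
The orthogonality relations give $\theta_T(Y)=|\tG|^{-1}\sum_xg_T(x^{-1})\varphi_Y(x)$, where $x$ runs over the $p$-regular elements of $\tG$. By hypothesis we may sum over those of $G$ only. The same formula then defines an invariant additive function $\eta$ on $kG$-modules. It is real-valued, as the substitution $x\mapsto x^{-1}$ shows.
\end{proof}

\begin{theorem}\label{group}
Let $H$ be a subgroup of $\tG$ with $\bigcap_xxHx^{-1}=G$. For every support $\tau$-tilting pair for $k\tG$, conditions (1)--(5) of Theorem \ref{intro1} are equivalent.
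\end{theorem}
\begin{proof}
(1) $\Leftrightarrow$ (2). The linear combinations in (2) are exactly the functions $g_{T'}$ with $T'=_{\add}T$. If (1) holds, we can choose $T'$ to be induced from $G$, and then $g_{T'}$ vanishes outside $G$. The converse follows from Lemma \ref{char} and Theorem \ref{general}.

\noindent(1) $\Rightarrow$ (4). The module $\Ind_H^{\tG}\Res_H^{\tG}\tM\cong k(\tG/H)\otimes_k\tM$ is a quotient of $k(\tG/G)\otimes_k\tM\cong FR\tM$. The latter lies in $\Fac\tM$ by Theorem \ref{general}.

\noindent(4) $\Rightarrow$ (3). Take $V=k(\tG/H)$.

\noindent(3) $\Rightarrow$ (1). By induction, $V^{\otimes i}\otimes_k\tM\in\Fac\tM$ for all $i\geq0$. As $k$ is infinite, $\tG/G$ has a regular orbit on $V^*$. Restricting polynomial functions to this orbit shows that $k(\tG/G)$ is a quotient of $\bigoplus_{i\leq r}V^{\otimes i}$ for large $r$. Hence $FR\tM\in\Fac\tM$, and Theorem \ref{general} applies.

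\noindent(4) $\Leftrightarrow$ (5). By adjunction and \eqref{homD}, condition (4) says that $\Res_H^{\tG}T$ is presilting. This complex always generates, since $k\tG$ is free over $kH$. Now use Proposition \ref{AIR} (5).
\end{proof}

\begin{example}
Let $p=3$, $\tG=S_3$ and $G=C_3$. At a transposition, the $g$-characters attached to the module summands $P(k)$, $k$, $P(\mathrm{sgn})$, $\mathrm{sgn}$ have the values $1,2,-1,-2$. Thus $P(k)\oplus P(\mathrm{sgn})$ is induced, whereas $P(k)\oplus k$ and $P(\mathrm{sgn})\oplus\mathrm{sgn}$ are not.
\end{example}

The method also bounds vertices of $\tau$-rigid modules. The character hypothesis below is vacuous when $\tG/G$ is a $p$-group, which is the case used in \cite[Theorem 1.4]{KK}.

\begin{corollary}
Let $Y$ be a $\tau$-rigid $k\tG$-module such that $\varphi_Y$ and $\varphi_{\tau Y}$ agree outside $G$. Then $\Res_G^{\tG}Y$ is $\tau$-rigid and $\Ind_G^{\tG}\Res_G^{\tG}Y\cong Y^{\oplus|\tG:G|}$. In particular, $Y$ is relatively $G$-projective.
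\end{corollary}
\begin{proof}
Let $T$ be the complex of $(Y,0)$. By Lemmas \ref{char}, \ref{key} and \ref{FR}, both $RT$ and $FRT$ are presilting. In particular, $RY$ is $\tau$-rigid. Writing $\theta_T=\eta\circ R$, we get
\[
\theta_{FRT}=\theta_T\circ FR=\eta\circ RFR=|\tG:G|\,\theta_T.
\]
So $FRT\cong T^{\oplus|\tG:G|}$ by Proposition \ref{AIR} (4), and we take $H^0$.
\end{proof}

\section{Preliminaries for the application to unitary groups}\label{sec4}

From now on, $q$ is a prime power such that either $p\geq5$ and $p\mid q+1$, or $p=2$ and $4\mid q+1$. Put $G=\mathrm{SU}_3(q)$ and $\tG=\mathrm{GU}_3(q)$, so that $|G|=q^3(q^2-1)(q^3+1)$. Let $B$ be the principal block of $kG$, and $(K,\cO,k)$ a sufficiently large $p$-modular system. We identify the roots of unity in $K$ with complex ones, and write $\mu_r$ for the group of $r$-th roots of unity. Let $m$ and $n$ be the $p$-parts of $q+1$ and $q^2-1$. Then $m\geq4$, and $n=m$ unless $p=2$, in which case $n=2m$.

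Let $h=\operatorname{diag}(\lambda,\lambda^{q-1},\lambda^{-q})$, where $\lambda$ generates $\mathbb F_{q^2}^\times$. A Borel subgroup $\mathbf B$ of $G$ is the semidirect product of a normal subgroup of order $q^3$ with $\langle h\rangle$. Let $h'$ generate a maximal torus of order $q^2-q+1$. The conjugacy classes of $h^{q-1}$, $h$ and $h'$ have sizes
\[
q^2(q^2-q+1),\qquad q^3(q^3+1),\qquad q^3(q-1)(q+1)^2.
\]

\begin{proposition}[{See \cite{SF,Ge,OW}, \cite[Theorem 4.1]{His} and \cite[Section 6.1]{GLS}}]\label{facts}
The following hold:
\begin{enumerate}
\item $B$ has three simple modules $S_1=k$, $S_2$, $S_3$, of dimensions $1$, $q^2-q$, $(q-1)(q^2-q+1)$.
\item $W=\Ind_{\mathbf B}^Gk$ is uniserial, with factors $S_1,S_2,S_3,S_2,S_1$ in this order.
\item The irreducible characters in $B$, some of their values, and their decomposition numbers are as follows. The last column defines a multiset $\sigma_\chi$ for later use.
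{\small
\[
\begin{array}{c|c|ccc|c|c}
\chi&\chi(1)&h^{q-1}&h&h'&(d_{\chi1},d_{\chi2},d_{\chi3})&\sigma_\chi\\\hline
1&1&1&1&1&(1,0,0)&\{1,1,1\}\\
\chi_0&q^2-q&1-q&0&-1&(0,1,0)&\{1,1,1\}\\
\St&q^3&q&1&-1&(1,2,1)&\{1,1,1\}\\
\rho_\zeta&q^2-q+1&\zeta^{-2}-(q-1)\zeta&\zeta&0&(1,1,0)&\{\zeta,\zeta,\zeta^{-2}\}\\
\rho'_\zeta&q(q^2-q+1)&q\zeta^{-2}+(q-1)\zeta&\zeta&0&(1,1,1)&\{\zeta,\zeta,\zeta^{-2}\}\\
\gamma_\sigma&(q-1)(q^2-q+1)&(q-1)\sum_{\xi\in\sigma}\xi&0&0&(0,0,1)&\sigma\\
\pi_\zeta&q^3+1&(q+1)\zeta^{q-1}&\zeta+\zeta^{-q}&0&(2,2,1)&\{\zeta,\zeta^{-q},\zeta^{q-1}\}
\end{array}
\]}%
Here $\zeta\in\mu_m\setminus\{1\}$ for $\rho_\zeta$ and $\rho'_\zeta$, and $\sigma$ runs over the three-element subsets of $\mu_m$ with product $1$. For $\pi_\zeta=\pi_{\zeta^{-q}}$ we have $\zeta\in\mu_n\setminus\mu_m$, so this row occurs only for $p=2$.

For $\zeta\in\mu_n$, the linear character of $\mathbf B$ of $p$-power order sending $h$ to $\zeta$ induces to $1+\St$, $\rho_\zeta+\rho'_\zeta$ or $\pi_\zeta$, according as $\zeta=1$, $\zeta\in\mu_m\setminus\{1\}$ or $\zeta\notin\mu_m$.
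\item $G$ is perfect with trivial Schur multiplier. Hence $\Ext^1_{kG}(k,k)=\Ext^2_{kG}(k,k)=0$.
\end{enumerate}
\end{proposition}

\begin{remark}
Assertion (2) is often stated for $\tG$; see also \cite[Section 3]{Ge2}. It passes to $G$ as follows. The action factors through $\mathrm{PGU}_3(q)$, in which the image of $G$ has index $1$ or $3$. As $p\neq3$, restriction preserves radical series. The factors remain simple, because twisting by a linear character of order $3$ moves them out of the unipotent block.
\end{remark}

Let $P_i$ be the projective cover of $S_i$. The table gives
\begin{equation}\label{cartan}
\dim P_1=n(q^3+1),\qquad [P_2]-[P_1]=3[S_2]+[S_3],
\end{equation}
the second equality holding in the Grothendieck group of modules. Indeed, only $1$, $\chi_0$ and $\St$ have $d_{\chi1}\neq d_{\chi2}$.

Write $C(g)$ for the class sum of $g$, and define
\[
z=q^{-3}\bigl(q\,C(h^{q-1})+C(h)-C(h')\bigr)\in Z(\cO G).
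\]
Let $z'$ be its image under the linear map $g\mapsto g^{-1}$. The central character $\omega_\chi$ satisfies
\[
\chi(1)\,\omega_\chi(z)=(q^2-q+1)\chi(h^{q-1})+(q^3+1)\chi(h)-(q-1)(q+1)^2\chi(h').
\]
Substituting each row of the table, and taking complex conjugates for $z'$, we obtain
\begin{equation}\label{omega}
\omega_\chi(z)=\sum_{\xi\in\sigma_\chi}\xi,\qquad\omega_\chi(z')=\sum_{\xi\in\sigma_\chi}\xi^{-1}.
\end{equation}

A \emph{brick} is a module with endomorphism algebra $k$. An algebra is $\tau$-tilting finite if and only if it has finitely many bricks up to isomorphism \cite[Theorem 4.2]{DIJ}. We shall count bricks with the following lemma. The construction in its proof is taken from Crawley-Boevey \cite{CB}.

\begin{lemma}\label{E8}
Up to isomorphism, there are only finitely many bricks among the quiver representations
\[
N_1\ \underset{b}{\overset{a}{\rightleftarrows}}\ N_2\ \underset{d}{\overset{c}{\rightleftarrows}}\ N_3
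\qquad\text{with}\qquad cd=0,\quad(ba)^2=0,\quad(ab+dc)^5=0.
\]
\end{lemma}
\begin{proof}
Put $w=-(ab+dc)$. Consider the star with center $N_2$ and the three arms
\[
(N_3),\qquad(N_1,\ baN_1),\qquad(wN_2,\ w^2N_2,\ w^3N_2,\ w^4N_2).
\]
Its shape is the Dynkin diagram $E_8$. On each new edge, take the inclusion as the inward map. As the outward map, take $ba$ on the second arm and $w$ on the third.

Orient all edges toward the center. The preprojective relation at the center is $ab+dc+w=0$. At the ends of the arms, the relations are our three hypotheses. At the remaining vertices they hold by construction. So we obtain a module over the preprojective algebra of type $E_8$.

Every morphism between the original representations extends uniquely to the added subspaces. The construction is therefore a fully faithful functor. Preprojective algebras of Dynkin type are $\tau$-tilting finite \cite{Mi}, and the lemma follows.
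\end{proof}

\section{Application to unitary groups}

Let $A$ be the basic algebra of $B$, with radical $J$ and primitive idempotents $e_1,e_2,e_3$. We identify $B$-modules with $A$-modules, so that $P_i=Ae_i$, and homomorphisms $P_i\to P_j$ are right multiplications by elements of $e_iAe_j$. Let $Z=Z(B)=Z(A)$, which is a local algebra, and put $\mathfrak a=(\rad Z)A$.

A nilpotent central element acts as zero on a brick, so $\mathfrak a$ annihilates all bricks. Following the idea of \cite{EJR}, we study $A/\mathfrak a$. We first determine how the center acts on $P_1$ and $P_3$.

\begin{lemma}\label{P1}
There is $t\in e_1Je_1$ such that $Ae_1/At\cong W$ and $t^2\in\mathfrak a$. Moreover, $t\,e_1Ae_1\subset At$.
\end{lemma}
\begin{proof}
Let $C_n$ be the quotient of $\mathbf B$ by its normal $p$-complement. It is cyclic of order $n$, generated by the image of $h$. The lattice $\hat P=\Ind_{\mathbf B}^G\cO C_n$ is projective and maps onto the trivial module. By \eqref{cartan}, its reduction is $P_1$. Multiplication by $h$ on $\cO C_n$ induces an automorphism $x$ of $\hat P$. Let $t$ be the reduction of $x-1$. It is nilpotent, with cokernel $W$.

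The $\zeta$-eigenspace of $x$ on $K\otimes_{\cO}\hat P$ is induced from the linear character $h\mapsto\zeta$. By Proposition \ref{facts} (3) and \eqref{omega}, the element $z$ acts on it as $\zeta+\zeta^{-q}+\zeta^{q-1}$. Hence $z$ acts on $\hat P$ as $x+x^{-q}+x^{q-1}$. In $k[t]$ we have $x^{q+1}\equiv1\pmod{t^m}$. Thus, on $P_1$,
\[
z-3\equiv2x+x^{-2}-3=x^{-2}(2x+1)\,t^2\pmod{t^m}.
\]
Since $p\neq3$ and $m\geq4$, the element $(z-3)e_1$ is $t^2$ times a unit of $k[t]$. The image of $z-3$ in $Z$ annihilates $S_1$, so it lies in $\rad Z$. Therefore $t^2\in\mathfrak a$.

Finally, $e_1W$ is spanned by the image of $e_1$ and by $\soc W$. Left multiplication by $t$ annihilates both, which means that $t\,e_1Ae_1\subset At$.
\end{proof}

The next lemma is suggested by the known description of endomorphism algebras of Gelfand--Graev modules \cite{BK,LS}. We need the endomorphisms to come from the center, and we prove this directly with the classical B\'ezoutian.

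\begin{lemma}\label{P3}
We have $e_3Ae_3=Ze_3$. In particular, $e_3Je_3\subset\mathfrak a$.
\end{lemma}
\begin{proof}
Lift $e_3$ to an idempotent $e$ of $\cO G$. Put $E=e\cO Ge$ and $E_0=\cO[z,z']e\subset E$. It suffices to prove $E_0=E$.

Let $\mathcal X$ be the set of characters $\St$, $\rho'_\zeta$, $\gamma_\sigma$, $\pi_\zeta$. These have $d_{\chi3}=1$, and all others have $d_{\chi3}=0$. So $E$ is a full lattice in $\prod_{\chi\in\mathcal X}K$, and we write its elements as $y=(y_\chi)$. The coefficient of $1\in G$ defines a linear form
\[
\ell\colon E\to\cO,\qquad\ell(y)=\sum_{\chi\in\mathcal X}\frac{\chi(1)}{|G|}\,y_\chi.
\]

Let $\mathbb T=\{(\xi_1,\xi_2,\xi_3)\in(\mathbb C^\times)^3\mid\xi_1\xi_2\xi_3=1\}$. The functions $\sum\xi_i$ and $\sum\xi_i^{-1}$ identify the quotient of $\mathbb T$ by coordinate permutations with $\mathbb C^2$. The map $\xi\mapsto\xi^{-q}$ descends to a polynomial map $\Phi\colon\mathbb C^2\to\mathbb C^2$ with integer coefficients. By \eqref{omega}, the multiset $\sigma_\chi$ corresponds to the point $s_\chi=(\omega_\chi(z),\omega_\chi(z'))$. The table shows that the points $s_\chi$, for $\chi\in\mathcal X$, are distinct and fixed by $\Phi$.

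We compute $j_\chi=\det(1-d\Phi_{s_\chi})$. Order $\sigma_\chi$ to get $\xi\in\mathbb T$, and use the chart $v\mapsto\xi\exp(v)$, where $\sum v_i=0$. Local coordinates at $s_\chi$ are given by the basic invariants in $v$ of the stabilizer of $\xi$. Their degrees are $(2,3)$ for $\St$, $(1,2)$ for $\rho'_\zeta$, and $(1,1)$ otherwise. In this chart $\Phi$ is induced by $v\mapsto-qv$, followed by a transposition in the case of $\pi_\zeta$. With $\kappa_\chi=j_\chi\chi(1)/|G|$, we find
\[
\begin{array}{c|cccc}
\chi&\St&\rho'_\zeta&\gamma_\sigma&\pi_\zeta\\\hline
j_\chi&(1-q^2)(1+q^3)&(1+q)(1-q^2)&(1+q)^2&1-q^2\\
\kappa_\chi&-1&-q^{-2}&q^{-3}&-q^{-3}
\end{array}
\]
In particular, every $\kappa_\chi$ is a unit of $\cO$.

Let $(f_1,f_2)=\mathrm{id}-\Phi$. For pairs of variables $s$ and $s'$, choose integer polynomials $a_{ij}$ with
\[
f_i(s)-f_i(s')=\sum_{j=1}^2a_{ij}(s,s')(s_j-s'_j).
\]
Write $\Delta(s,s')=\det(a_{ij})=\sum_r\alpha_r(s)\beta_r(s')$ with integer polynomials $\alpha_r,\beta_r$. Then $\Delta(s_\chi,s_\chi)=j_\chi$. For $\chi\neq\psi$ we have $\Delta(s_\chi,s_\psi)=0$, since the matrix annihilates the nonzero vector $s_\chi-s_\psi$.

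Now let $y\in E$. The element $\sum_r\ell\bigl(y\,\alpha_r(z,z')\bigr)\,\beta_r(z,z')e$ lies in $E_0$, and its $\psi$-component is
\[
\sum_{\chi\in\mathcal X}\frac{\chi(1)}{|G|}\,y_\chi\,\Delta(s_\chi,s_\psi)=\kappa_\psi y_\psi.
\]
Hence $\kappa E\subset E_0\subset E$, where $\kappa=(\kappa_\chi)$. Multiplication by $\kappa$ is thus an endomorphism of the lattice $E$, and its determinant is a unit. So $\kappa E=E$, and $E_0=E$.
\end{proof}

Next we find generators of $A$.

\begin{lemma}\label{quiver}
There are $a\in e_2Je_1$, $b\in e_1Je_2$, $c\in e_3Je_2$ and $d\in e_2Je_3$ such that $ba\in At$, and $A$ is generated by $e_1,e_2,e_3,a,b,c,d$ and $e_3Je_3$.
\end{lemma}
\begin{proof}
The three simple modules have distinct dimensions, so they are self-dual. Hence
\begin{equation}\label{dual}
\dim e_i(J/J^2)e_j=\dim e_j(J/J^2)e_i.
\end{equation}
Since $\Ext^1(S_1,S_1)=0$, we have $t\in J^2$. Therefore $Je_1/J^2e_1\cong\rad W/\rad^2W\cong S_2$. So $Je_1=Aa$ for some $a\in e_2Je_1$. By \eqref{dual}, also $e_1J=b_0A$ for some $b_0\in e_1Je_2$.

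Let $\bar a$ be the image of $a$ in $W=Ae_1/At$. The space $e_2\rad^3W$ is spanned by $y\bar a$ for some $y\in e_2Je_2$. Then
\[
e_1\rad W=\rad^4W=e_1J\rad^3W=k\,b_0y\bar a.
\]
Thus $b_0\bar a=\nu b_0y\bar a$ for some $\nu\in k$. Put $b=b_0(e_2-\nu y)$. Then $ba\in At$, and still $e_1J=bA$.

An element $r\in Ae_1$ satisfies $rb=0$ if and only if $rJ=0$. As $A$ is symmetric, this gives $Ab\cong P_1/\soc P_1$. Put $Q=P_2/Ab$. By \eqref{cartan},
\[
[Q]=[S_1]+3[S_2]+[S_3].
\]
Since $b\bar a=0$, the map $r\mapsto r\bar a$ induces a surjection $Q\to\rad W$. Comparing composition factors, we see that its kernel $L$ is isomorphic to $S_2$. Moreover, there is an exact sequence
\[
0=\Hom(S_1,P_2)\to\Hom(S_1,Q)\to\Ext^1(S_1,P_1/\soc P_1)\cong\Ext^2(S_1,S_1)=0.
\]
So the preimage $L'$ of $\soc W\cong S_1$ in $Q$ is a nonsplit extension, and $L=\rad L'$. As $L'$ is a proper submodule of the local module $Q$, it follows that $L\subset\rad^2Q$. Hence
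\[
\rad Q/\rad^2Q\cong\rad^2W/\rad^3W\cong S_3.
\]

Consequently $Je_2/J^2e_2$ is spanned by $b$ and one element $c\in e_3Je_2$. By \eqref{dual}, the space $e_2(J/J^2)e_3$ is spanned by one element $d$, and $e_1(J/J^2)e_3=0$. Thus $a,b,c,d$ and $e_3Je_3$ span $J/J^2$, which proves the lemma.
\end{proof}

\begin{theorem}\label{SU}
The principal block $B$ of $k\mathrm{SU}_3(q)$ is $\tau$-tilting finite.
\end{theorem}
\begin{proof}
We compute in $A/\mathfrak a$. By Lemmas \ref{P3} and \ref{quiver}, this algebra is generated by the $e_i$ and $a,b,c,d$. For all $y\in A$ it satisfies
\[
c\,y\,d=0,\qquad(ba)\,y\,(ba)=0.
\]
The first relation holds because $cyd\in e_3Je_3$. The second holds because $ba\in e_1Ae_1t$, so that $(ba)y(ba)\in At\,e_1Ae_1\,t\subset At^2\subset\mathfrak a$ by Lemma \ref{P1}. In particular, $cd=0$ and $(ba)^2=0$.

Put $u=ab$ and $v=dc$. By the first relation, a word in $u$ and $v$ vanishes if $v$ occurs in it at least twice. Also $u^3=a(ba)^2b=0$. The only remaining word of length $5$ is
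\[
u^2vu^2=a\,(ba)(bdca)(ba)\,b,
\]
which vanishes by the second relation. Hence $(ab+dc)^5=0$.

Thus the $A/\mathfrak a$-modules form a full subcategory of the representations in Lemma \ref{E8}. Every brick over $A$ is an $A/\mathfrak a$-module, so there are only finitely many.
\end{proof}

We pass to a whole group algebra by means of Corollary \ref{block}.

\begin{theorem}\label{GU}
The group algebra $k\mathrm{GU}_3(q)$ is $\tau$-tilting finite.
\end{theorem}
\begin{proof}
By \cite{BM}, $k\tG$ is a product of algebras $k\tG e_s$, indexed by the classes of semisimple $p'$-elements $s$ of the dual group $\mathrm{GU}_3(q)$. We treat each factor.

Let $s=1$. The three unipotent characters form a basic set for this factor \cite{GH}, so it has three simple modules. It contains the principal block $\tB$, which covers $B$. The three simple $B$-modules have distinct dimensions and so form three orbits. Some simple $\tB$-module lies over each of them. Hence $\tB$ is the whole factor and has exactly three simple modules. Corollary \ref{block} gives $\stt\tB\cong(\stt B)^{\tG}$, which is finite by Theorem \ref{SU}.

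If $s$ is central, twisting by a linear character identifies $k\tG e_s$ with $\tB$.

If $s$ is not central, its centralizer is a proper Levi subgroup. By the Jordan decomposition of Bonnaf\'e and Rouquier \cite{BR}, $k\tG e_s$ is Morita equivalent to a direct factor of $kL$, where $L$ is the dual Levi subgroup. Here $L$ is abelian or isomorphic to $\mathrm{GU}_2(q)\times\mathrm{GU}_1(q)$. In the latter case $L/\mathrm{SU}_2(q)$ is abelian. So in both cases a hyperfocal subgroup of $L$ embeds in $\mathrm{SU}_2(q)\cong\mathrm{SL}_2(q)$, and is cyclic or generalized quaternion. Hence $kL$ is $\tau$-tilting finite by \cite[Proposition 1.1]{HK}.
\end{proof}

\begin{corollary}\label{counter}
For every $p\neq3$ there are infinitely many finite simple groups $H$ such that $kH$ is $\tau$-tilting finite, although the hyperfocal subgroups of $H$ are not cyclic, dihedral, semidihedral or generalized quaternion.
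\end{corollary}
\begin{proof}
Take $q$ as in Section \ref{sec4} with $3\nmid q+1$. There are infinitely many choices, for example the primes $q$ with $q\equiv-1\pmod{4p}$ and $q\equiv1\pmod3$. Then $H=\mathrm{SU}_3(q)\cong\mathrm{PGU}_3(q)$ is simple. The algebra $kH$ is a quotient of $k\tG$, so it has finitely many bricks by Theorem \ref{GU}. Since $O^p(H)=H$, a hyperfocal subgroup is a Sylow $p$-subgroup of $H$. It contains $C_m\times C_m$ with $m\geq4$, and none of the listed groups does.
\end{proof}

\begin{corollary}\label{derived}
Let $p\geq5$, and let $D$ be a Sylow $p$-subgroup of $G$. The $\tau$-tilting finite block $B$ is derived equivalent to the principal block of $kN_G(D)$, which is $\tau$-tilting infinite.
\end{corollary}
\begin{proof}
The derived equivalence is the main theorem of Kunugi and Waki \cite{KW}. The principal block of $kN_G(D)$ is $k[D\rtimes\mathfrak S_3]$, where $D$ is the group of triples in $C_m^3$ with product $1$ and the symmetric group $\mathfrak S_3$ permutes the coordinates. The group $D\rtimes\mathfrak S_3$ is normal of index $m$ in $C_m\wr\mathfrak S_3$. If its group algebra were $\tau$-tilting finite, then so would be $k[C_m\wr\mathfrak S_3]$, by \cite[Theorem 3.10]{KK}. But the latter algebra is $\tau$-tilting infinite by Hiramae \cite[Theorem 1.3]{Hir}, since $m\geq3$ and $k\mathfrak S_3$ has three simple modules.
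\end{proof}

\end{document}
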